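\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sg}{\Sigma}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Isoperimetric inequalities for leaky quantum graphs of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Schr\"odinger operator with an attractive
$\delta$-interaction supported on a finite connected graph, and we maximize its
lowest eigenvalue when only the total length of the graph is prescribed. For a
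constant coupling the unique maximizer is the line segment. Among graphs without
bridges the unique maximizer is the circle, even if the coupling may vary along
the graph with its mean value fixed. We also prove that among bridgeless graphs
of a given length in $\R^d$ the circle uniquely minimizes every Gaussian energy.
Consequently, it minimizes the Riesz energies and maximizes the mean distance of
two points, which extends the mean-chord inequalities known for closed curves.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle moving along a network of thin wires is commonly described in
one of two ways. In a quantum graph the particle is confined to the edges, and
the spectrum depends only on their lengths and on how they are joined
\cite{BK13}. In a leaky graph the particle lives in the whole plane and is merely
attracted to the edges, so that it can tunnel between them \cite{E08}. For the
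first model it is known which networks of a given total length are extremal. The
spectral gap is smallest for the interval \cite{N87,F05}, and if no single cut of
an edge disconnects the network, then the gap is at least that of the loop
\cite{BL17}. In this paper we solve the corresponding two problems for the ground
state of the second model.

The operator in question acts in $L^2(\R^2)$ and is given formally by
$-\Delta-\sigma\delta_\Sg$, where $\Sg$ is a finite connected planar graph of
length $L$ and $\sigma\ge0$ is the strength of the interaction. The sharp upper
bounds on its lowest eigenvalue that we know of all fix the topology of $\Sg$ in
advance. The circle is optimal among loops \cite{EHL06}, the segment among open
arcs \cite{L19}, and the symmetric star among stars with a given number of equal
straight arms \cite{EL18}. To our knowledge the problem with free topology has
not been treated, nor have we seen its answer stated as a conjecture.

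One cannot simply reduce it to the case of curves. A graph with more than two
vertices of odd degree is not traced by any curve that uses each edge once, and a
closed curve of this kind requires all degrees to be even. Passing through some
edges twice makes the curve longer and destroys the sharpness of the bound.

Theorem~\ref{thm1} says that for a constant strength the segment is the only
maximizer among all connected graphs. We cut the graph open to a tree and carry
the ground state of the segment over to it, creating one branch at a time.

Theorem~\ref{thm2} concerns graphs without bridges. Here we let the strength vary
too, keeping its mean value fixed, and show that the only maximizer is the circle
with constant strength. The proof applies, face by face, the transplantation in
parallel coordinates that was used in \cite{EL21} on the two sides of a loop.

For loops, the result of \cite{EHL06} rests on inequalities for means of chords,
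which go back to \cite{Lu66,ACFGH03} and hold in every dimension. In
Theorem~\ref{thm3} we extend such inequalities to bridgeless graphs in $\R^d$.
The Fourier argument for curves pairs the points lying at a fixed arc-length
distance, and a graph has no such shift. We pair the points by means of the heat
semigroup of the graph instead.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} contains
the statements. The two optimizers are described in Section~\ref{sec:models}.
Sections~\ref{sec:trees}--\ref{sec:heat} supply one tool for each theorem, and
the proofs are completed in Section~\ref{sec:proofs}. A comparison lemma for
resolvents is deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

We first describe the admissible supports and then the operator.

\subsection{Networks}\label{ssec:networks}
A \emph{network} is a connected set $\Sg\subset\R^d$, $d\ge2$, which is the union
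of finitely many simple regular $C^1$-arcs, its \emph{edges}, meeting only at
their endpoints, the \emph{vertices}. Closed curves are included, since they can
be subdivided. Integrals over $\Sg$ are taken with respect to arc length. We
write $|\cdot|$ for the length of a subset of $\Sg$ and also for the area of a
planar domain.

An edge is a \emph{bridge} if removing an interior point of it disconnects $\Sg$.
The network is \emph{bridgeless} if it has no such edge, or equivalently, if each
edge lies on a cycle.

Let $\Sg\subset\R^2$ be bridgeless and of length $L$. The components of
$\R^2\setminus\Sg$ are its \emph{faces}. We denote the unbounded one by
$\Omega_0$ and the bounded ones by $\Omega_1,\dots,\Omega_N$, where $N\ge1$.
Since $\Sg$ is connected, the bounded faces and $\Omega_0\cup\{\infty\}$ are
simply connected. By the Jordan curve theorem the two sides of an edge belong to
different faces. The lengths $\ell_j:=|\partial\Omega_j|$ therefore satisfy
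\begin{equation}\label{eq:faces}
  \ell_j\le L\quad(0\le j\le N),\qquad \sum_{j=0}^N\ell_j=2L.
\end{equation}

\subsection{The Hamiltonian}
Let $\Sg\subset\R^2$ be a network and let $\sigma\in L^\infty(\Sg)$ be
non-negative and nonzero. The form
\[
  H^1(\R^2)\ni u\mapsto\int_{\R^2}|\nabla u|^2\dd x-\int_\Sg\sigma|u|^2\dd s
\]
is closed and semibounded, and the associated self-adjoint operator has essential
spectrum $[0,\infty)$; see \cite{BEKS94}. As the Laplacian in two dimensions is
critical, there is a negative eigenvalue. We denote the lowest one by
$\lambda_1(\Sg,\sigma)$.

For $k>0$ we put $\|u\|_k^2:=\int_{\R^2}(|\nabla u|^2+k^2|u|^2)\dd x$. By the
min-max principle,
\begin{equation}\label{eq:minmax}
  \lambda_1(\Sg,\sigma)<-k^2\quad\Longleftrightarrow\quad
  \|u\|_k^2<\int_\Sg\sigma|u|^2\dd s\ \text{ for some }u\in H^1(\R^2).
\end{equation}
Let $I_\nu$ and $K_\nu$ be the modified Bessel functions. The Green function
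$G_k(r):=\frac1{2\pi}K_0(kr)$ of $-\Delta+k^2$ is positive and strictly
decreasing. For a real $g\in L^2(\Sg)$, the potential
$u_g:=\int_\Sg G_k(|\cdot-y|)g(y)\dd y$ is the unique element of $H^1(\R^2)$ with
\[
  \int_{\R^2}(\nabla u_g\cdot\nabla v+k^2u_gv)\dd x=\int_\Sg gv\dd s
  \qquad\text{for all }v\in H^1(\R^2).
\]
In particular,
\begin{equation}\label{eq:energy}
  \|u_g\|_k^2=\int_\Sg gu_g\dd s=\cE_\Sg[g]
  :=\iint_{\Sg\times\Sg}G_k(|x-y|)g(x)g(y)\dd x\dd y.
\end{equation}
We need one half of the Birman--Schwinger principle.

\begin{lem}\label{lem:BS}
Let $\alpha>0$. If $\alpha\,\cE_\Sg[g]>\|g\|^2_{L^2(\Sg)}$ for a real
$g\in L^2(\Sg)$, then $\lambda_1(\Sg,\alpha)<-k^2$.
\end{lem}

\begin{proof}
By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
  \alpha\int_\Sg u_g^2\dd s\ge\frac{\alpha\,\cE_\Sg[g]^2}{\|g\|^2_{L^2(\Sg)}}
  >\cE_\Sg[g]=\|u_g\|_k^2,
\]
so \eqref{eq:minmax} applies.
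\end{proof}

\section{Main results}\label{sec:main}

The three theorems share the following assumptions.

\begin{hyp}\label{hyp}
Let $L>0$ and $\alpha>0$. Let $\Sg\subset\R^d$ be a network, $\cI$ a line segment
and $\cC$ a circle, all of length $L$.
\end{hyp}

In the first result the network is arbitrary.

\begin{thm}\label{thm1}
Assume Hypothesis~\ref{hyp} with $d=2$. Then
\[
  \lambda_1(\Sg,\alpha)\le\lambda_1(\cI,\alpha),
\]
with equality only if $\Sg$ is a line segment.
\end{thm}

For open arcs this is the result of \cite{L19}, where one can use that
straightening an arc shortens none of its chords. A branched network cannot be
straightened in this way, so we rearrange the test function while changing the
graph.

\begin{remark}
Connectedness is needed. If $\cI$ is cut into two halves which are moved far
apart, then the lowest eigenvalue tends to that of one half, which exceeds
$\lambda_1(\cI,\alpha)$.
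\end{remark}

Once bridges are excluded, the bound improves and the strength may be varied as
well.

\begin{thm}\label{thm2}
Assume Hypothesis~\ref{hyp} with $d=2$, and let $\Sg$ be bridgeless. Let
$\sigma\in L^\infty(\Sg)$ be non-negative with $\int_\Sg\sigma\dd s=\alpha L$.
Then
\[
  \lambda_1(\Sg,\sigma)\le\lambda_1(\cC,\alpha),
\]
with equality only if $\Sg$ is a circle and $\sigma=\alpha$ almost everywhere.
\end{thm}

For a loop with constant strength this is the isoperimetric theorem of
\cite{EHL06}. Our test function equals one on $\Sg$. In the bounded faces it
follows the inner profile of the ground state of the circle, and in the unbounded
face it follows the outer profile. Compared with a loop, the network has more
boundary facing inwards and less facing outwards. The proof works because this
exchange lowers the energy; see \eqref{eq:exchange}.

The last result is geometric and does not require the network to be planar.

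\begin{thm}\label{thm3}
Assume Hypothesis~\ref{hyp}, and let $\Sg$ be bridgeless and not a circle. Then
\begin{equation}\label{eq:gauss}
  \iint_{\Sg\times\Sg}e^{-a|x-y|^2}\dd x\dd y>
  \iint_{\cC\times\cC}e^{-a|x-y|^2}\dd x\dd y\qquad\text{for all }a>0.
\end{equation}
Moreover,
\begin{equation}\label{eq:chords}
  \iint_{\Sg\times\Sg}|x-y|^p\dd x\dd y<\iint_{\cC\times\cC}|x-y|^p\dd x\dd y
  \qquad\text{for }0<p\le2,
\end{equation}
and the opposite strict inequality holds for $-1<p<0$.
\end{thm}

For $p=1$ we learn that the mean distance of two points of a bridgeless network
is at most $2L/\pi^2$. For closed curves this is the theorem of L\"uk\H{o}
\cite{Lu66}. For $p=2$ the non-strict inequality also follows from the bound on
the spectral gap in \cite{BL17}.

\begin{remark}
Inequality \eqref{eq:gauss} passes to positive superpositions of Gaussians. One
of them is $G_k$, so Lemma~\ref{lem:BS} with $g=1$ gives a second proof of
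Theorem~\ref{thm2} for constant $\sigma$.
\end{remark}

\begin{remark}
Two questions are left open. For closed curves the Gaussian can be replaced by
any convex decreasing function of $|x-y|^2$ \cite{ACFGH03}, and our method does
not reach this generality for networks. We also do not treat variable strengths
in Theorem~\ref{thm1}.
\end{remark}

\section{The segment and the circle}\label{sec:models}

We identify $\cI$ with $[0,L]$. Its ground state is not explicit, but positivity
is all that we need.

\begin{prop}\label{prop:segment}
Let $\lambda_1(\cI,\alpha)=-k^2$ with $k>0$. There is a function $g\in L^2(0,L)$,
positive almost everywhere, such that $\alpha\,\cE_\cI[g]=\|g\|^2_{L^2(0,L)}$.
\end{prop}

\begin{proof}
Taking the modulus does not increase the form, so there is a ground state
$u\ge0$. Put $g:=\alpha u|_\cI$. The weak eigenvalue equation says that $u=u_g$.
Hence $g\ne0$, and then $g=\alpha u_g|_\cI$ is positive because $G_k$ is. The
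identity follows from \eqref{eq:energy}.
\end{proof}

Now let $\lambda_1(\cC,\alpha)=-k^2$ with $k>0$, and put $R:=L/2\pi$. The ground
state $u_\circ$ of the circle is simple and positive, and therefore radial. We
normalize it to be one on $\cC$. Its values at distance $t$ from $\cC$, inside
and outside respectively, are
\[
  \psi_-(t)=\frac{I_0(k(R-t))}{I_0(kR)}\quad(0\le t\le R),\qquad
  \psi_+(t)=\frac{K_0(k(R+t))}{K_0(kR)}\quad(t\ge0).
\]
We set
\[
  e_\pm:=(\psi_\pm')^2+k^2\psi_\pm^2,\qquad
  \beta_\pm:=-\psi_\pm'(0),\qquad m:=\int_0^\infty e_+\dd t.
\]

\begin{prop}\label{prop:circle}
We have $\beta_-+\beta_+=\alpha$ and $e_-\ge c:=k^2/I_0(kR)^2$. Furthermore,
\begin{equation}\label{eq:beta}
  \int_0^Re_-(t)\Big(1-\frac tR\Big)\dd t=\beta_-,\qquad
  \int_0^\infty e_+(t)\Big(1+\frac tR\Big)\dd t=\beta_+,
\end{equation}
and
\begin{equation}\label{eq:exchange}
  \beta_-<k\le m.
\end{equation}
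\end{prop}

\begin{proof}
The first identity is the jump condition on $\cC$, and the bound on $e_-$ holds
because $I_0\ge1$. The identities \eqref{eq:beta} are Green's formula for
$u_\circ$ in the disk and in its exterior, divided by $L$. Finally,
$\beta_-=kI_1(kR)/I_0(kR)<k$, while
$m\ge-2k\int_0^\infty\psi_+\psi_+'\dd t=k$.
\end{proof}

\section{Transplantation to trees}\label{sec:trees}

For a finite metric tree $T$ with path metric $d_T$ and a non-negative
$h\in L^2(T)$ we put
\[
  E_T[h]:=\iint_{T\times T}G_k(d_T(x,y))h(x)h(y)\dd x\dd y.
\]
This is finite, since the singularity of $G_k$ is logarithmic. The next proof
combines polarization with a metric version of the tree shift of Csikv\'ari
\cite{C10}.

\begin{prop}\label{prop:tree}
Let $T$ have length $L$ and let $g\in L^2(0,L)$ be positive almost everywhere.
There is a function $h$ on $T$, equimeasurable with $g$, such that
$E_T[h]\ge\cE_\cI[g]$, and the inequality is strict if $T$ is not a path.
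\end{prop}

\begin{proof}
We suppress the vertices of degree two and use induction on the number of leaves.
For a path we take $h=g$.

If $T$ is not a path, fix a leaf and let $v$ be a vertex of degree at least three
that is farthest from it. At least two edges at $v$ end in leaves and point away
from the fixed leaf. Call them $P$ and $Q$, and let $B$ be the rest of $T$, which
has positive length. We identify $P$ with $[0,b]$, where $0$ corresponds to $v$.

Let $T'$ be the tree obtained by detaching $Q$ from $v$ and attaching it, by the
same endpoint, to the end $b$ of $P$. It has one leaf fewer than $T$, so the
induction hypothesis gives a function $h'$ on $T'$. We define $h:=h'$ on
$B\cup Q$, and on $P$ we put
\[
  h(s):=\max\{h'(s),h'(b-s)\},\quad h(b-s):=\min\{h'(s),h'(b-s)\},
  \qquad 0<s<\tfrac b2.
\]
Then $h$ is equimeasurable with $h'$. We compare the parts of $E_T[h]$ and
$E_{T'}[h']$.

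The contributions of $B\times B$ and $Q\times Q$ do not change. That of
$P\times P$ is the integral over $0<s,t<b/2$ of
\begin{multline*}
  G_k(b-s-t)\big(h(s)+h(b-s)\big)\big(h(t)+h(b-t)\big)\\
  +\big(G_k(|s-t|)-G_k(b-s-t)\big)\big(h(s)h(t)+h(b-s)h(b-t)\big).
\end{multline*}
The first term is the same for $h$ and $h'$. The second one is not smaller for
$h$, because $|s-t|\le b-s-t$ and the two pairs of values of $h$ are ordered in
the same way.

Next, let $y\in B\cup Q$ have distance $r$ from $v$ in $T$. For $0<s<b/2$ the
expression
\[
  G_k(r+s)h(s)+G_k(r+b-s)h(b-s)
\]
is at least as large as the one obtained by inserting the values $h'(s)$ and
$h'(b-s)$ in either order. One order gives the corresponding term on $T'$ for
$y\in B$, and the other gives it for $y\in Q$. So the contribution of
$(B\cup Q)\times P$ does not decrease.

Finally, all distances between $B$ and $Q$ are shorter by $b$ in $T$ than in
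$T'$. Since $h>0$ almost everywhere, the contribution of $B\times Q$ increases
strictly. Altogether, $E_T[h]>E_{T'}[h']\ge\cE_\cI[g]$.
\end{proof}

\section{Parallel coordinates in the faces}\label{sec:parallel}

We use the following classical bounds on the lengths of parallel curves; see
\cite{H64} and \cite[Prop.~A.1]{S01}. Their application to eigenvalue problems
goes back to \cite{PW61}.

\begin{prop}\label{prop:hartman}
Let $\gamma\subset\R^2$ be a smooth Jordan curve of length $\ell$ and let $D$ be
a component of $\R^2\setminus\gamma$. Let $\Lambda(t)$ be the length of
$\{x\in D\colon\dist(x,\gamma)=t\}$. If $D$ is bounded, then
$\Lambda(t)\le\ell-2\pi t$ for almost every $t$ below the inradius of $D$. If $D$
is unbounded, then $\Lambda(t)\le\ell+2\pi t$ for almost every $t>0$.
\end{prop}

The boundary of a face may have corners and cusps, and it may touch itself at a
vertex. We therefore approximate the faces from within.

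\begin{lem}\label{lem:exhaust}
Let $\Sg\subset\R^2$ be a bridgeless network and let $\varepsilon>0$. There are
domains $D_j$, $0\le j\le N$, each bounded by a smooth Jordan curve $\gamma_j$,
such that $\overline{D_j}\subset\Omega_j$ and
\[
  |\Omega_j\setminus D_j|<\varepsilon,\qquad
  |\gamma_0|\le\ell_0+\varepsilon,\qquad |\gamma_j|\le\ell_j\quad(j\ge1).
\]
\end{lem}

\begin{proof}
For $j\ge1$ let $f$ map the unit disk conformally onto $\Omega_j$. The set
$\partial\Omega_j$ is locally connected, so $f$ extends continuously to the
closed disk \cite[Chap.~2]{P92}. Only one side of each edge in $\partial\Omega_j$
belongs to $\Omega_j$. Hence $f(e^{i\theta})$ runs through each of these edges
once and is a curve of length $\ell_j$. It follows that $f'$ belongs to the Hardy
space with exponent one, and that the lengths of the curves $f(re^{i\theta})$
increase to $\ell_j$ as $r\uparrow1$ \cite[Chap.~3]{D70}. We take
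$D_j=f(\{|z|<r\})$ with $r$ close to one.

For $j=0$ we use a conformal map of $\{|z|>1\}$ onto $\Omega_0$ fixing infinity.
The lengths of the curves $f(re^{i\theta})$ then converge to $\ell_0$ as
$r\downarrow1$, and we take $D_0=f(\{|z|>r\})$.
\end{proof}

With the notation of Proposition~\ref{prop:circle} we define
\begin{equation}\label{eq:test}
  u_\varepsilon(x):=
  \begin{cases}
    \psi_-(\dist(x,\gamma_j)), & x\in D_j,\ j\ge1,\\
    \psi_+(\dist(x,\gamma_0)), & x\in D_0,\\
    1, & \text{otherwise.}
  \end{cases}
\end{equation}
This makes sense, because by \eqref{eq:faces} the inradius of a bounded $D_j$ is
at most $\ell_j/2\pi\le R$. The function $u_\varepsilon$ is Lipschitz, belongs to
$H^1(\R^2)$, and equals one on $\Sg$.

Let $\Lambda_j$ be the function $\Lambda$ associated with $D_j$. For $j\ge1$ we
have $2\pi\ge\ell_j/R$, so Proposition~\ref{prop:hartman} gives
$\Lambda_j(t)\le\ell_j(1-t/R)$ for almost every $t\in(0,R)$. Using the co-area
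formula, \eqref{eq:beta} and $e_-\ge c$, we obtain
\begin{equation}\label{eq:inner}
\begin{aligned}
  \int_{D_j}(|\nabla u_\varepsilon|^2+k^2u_\varepsilon^2)\dd x
  &=\ell_j\beta_--\int_0^Re_-(t)\Big[\ell_j\Big(1-\frac tR\Big)-\Lambda_j(t)\Big]\dd t\\
  &\le\ell_j\beta_--c\Big(\frac{\ell_jR}2-|D_j|\Big).
\end{aligned}
\end{equation}
In the unbounded face we get in the same way
\begin{equation}\label{eq:outer}
  \int_{D_0}(|\nabla u_\varepsilon|^2+k^2u_\varepsilon^2)\dd x
  \le\int_0^\infty e_+(t)(\ell_0+\varepsilon+2\pi t)\dd t
  =L\beta_+-(L-\ell_0-\varepsilon)m.
\end{equation}

\section{The heat semigroup of a bridgeless network}\label{sec:heat}

In this section $\Sg\subset\R^d$ is bridgeless and $L=2\pi$. We parametrize $\cC$
by $\theta\in[-\pi,\pi]$.

Let $-\Delta_\Sg$ be the Kirchhoff Laplacian of $\Sg$. It is associated with the
form $\int_\Sg|f'|^2\dd s$ on the space $H^1(\Sg)$ of continuous functions that
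are of class $H^1$ on each edge \cite{BK13}. We denote its eigenvalues by
$0=\mu_0<\mu_1\le\mu_2\le\dots$, and we choose real orthonormal eigenfunctions
$\varphi_j$. The heat kernel $p_t(x,y)$ is continuous, symmetric and
non-negative, and $\int_\Sg p_t(x,y)\dd y=1$. The heat kernel of $\cC$ is
\[
  q_t(\theta)=\frac1{2\pi}\sum_{n\in\mathbb Z}e^{-n^2t+in\theta}.
\]

For a real integrable function $f$ on $\Sg$ or on $\cC$, let $f^*$ be its
decreasing rearrangement on $[0,2\pi]$, and let
\[
  M_f(s):=\int_0^sf^*(r)\dd r=\sup_{|E|=s}\int_Ef.
\]
We write $f\prec F$ if $M_f\le M_F$ and $M_f(2\pi)=M_F(2\pi)$. By the theorem of
Hardy, Littlewood and P\'olya, for bounded $f$ and $F$ this implies
\begin{equation}\label{eq:HLP}
  \int\Phi(f)\le\int\Phi(F)\qquad\text{for every continuous convex }\Phi.
\end{equation}

The next proposition says that heat spreads on $\Sg$ at least as fast as on the
circle. It is a version for graphs of the parabolic comparison theorems in
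\cite{Ba80,Be86}. The bound $\mu_1\ge1$ is known from \cite{BL17}.

\begin{prop}\label{prop:heat}
For all $t>0$, $x\in\Sg$ and measurable $E\subset\Sg$,
\begin{equation}\label{eq:conc}
  \int_Ep_t(x,y)\dd y\le\int_{-|E|/2}^{|E|/2}q_t(\theta)\dd\theta.
\end{equation}
Moreover, $\mu_1\ge1$, and at most two of the $\mu_j$ are equal to one.
\end{prop}

\begin{proof}
Let $f$ and $F$ be the characteristic functions of $E$ and of
$[-|E|/2,|E|/2]$. Then $f\prec F$. Applying Lemma~\ref{lem:resolvent} $n$ times
with $\varepsilon=t/n$, we get
\[
  \big(1-\tfrac tn\Delta_\Sg\big)^{-n}f\prec\big(1-\tfrac tn\Delta_\cC\big)^{-n}F.
\]
The relation $\prec$ is preserved under $L^2$-limits, so
$e^{t\Delta_\Sg}f\prec e^{t\Delta_\cC}F$. In particular, the maximum of the first
function does not exceed that of the second one. The second function is even and
non-increasing in $|\theta|$, so its maximum is attained at $\theta=0$. This is
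\eqref{eq:conc}.

Shrinking $E$ to the point $x$, we find $p_t(x,x)\le q_t(0)$. Integration over
$\Sg$ yields
\[
  \sum_{j\ge1}e^{-\mu_jt}\le2\sum_{n\ge1}e^{-n^2t}.
\]
We multiply by $e^t$ and let $t\to\infty$ to obtain the remaining claims.
\end{proof}

The link between heat kernels and Gaussians of the Euclidean distance is the
following theorem of Hartman and Watson \cite{HW74}.

\begin{prop}\label{prop:HW}
For every $\kappa>0$ there is a probability measure $\eta$ on $(0,\infty)$ such
that $I_n(\kappa)/I_0(\kappa)=\int e^{-n^2t}\dd\eta(t)$ for all $n\ge0$.
Equivalently,
\[
  \frac{e^{\kappa\cos\theta}}{2\pi I_0(\kappa)}=\int_0^\infty q_t(\theta)\dd\eta(t).
\]
\end{prop}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm1}}
Let $k$ and $g$ be as in Proposition~\ref{prop:segment}, and suppose that $\Sg$
is not a segment. We regard $\Sg$ as a metric graph. As long as this graph has a
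cycle, we detach one end of an edge of that cycle from its vertex. After finitely
many steps we have a metric tree $T$ of length $L$ and a map
$\Pi\colon T\to\Sg$. This map is bijective up to finitely many points, preserves
the length measure, and satisfies $|\Pi(x)-\Pi(y)|\le d_T(x,y)$.

Take $h$ from Proposition~\ref{prop:tree} and view it as a function on $\Sg$.
Since $G_k$ is decreasing,
\[
  \cE_\Sg[h]\ge E_T[h]\ge\cE_\cI[g].
\]
If $T$ is not a path, the second inequality is strict. If $T$ is a path, then
$\Pi$ is not an isometry into the plane, because $\Sg$ is not a segment. Hence
$|\Pi(x)-\Pi(y)|<d_T(x,y)$ on a nonempty open set of pairs, and the first
inequality is strict. In both cases
\[
  \alpha\,\cE_\Sg[h]>\alpha\,\cE_\cI[g]=\|g\|^2_{L^2(0,L)}=\|h\|^2_{L^2(\Sg)}.
\]
Lemma~\ref{lem:BS} gives $\lambda_1(\Sg,\alpha)<-k^2=\lambda_1(\cI,\alpha)$. \qed

\subsection{Proof of Theorem~\ref{thm2}}
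Let $\lambda_1(\cC,\alpha)=-k^2$ and put
\[
  \delta:=\sum_{j=1}^N\Big(\frac{\ell_jR}2-|\Omega_j|\Big).
\]
The isoperimetric inequality and \eqref{eq:faces} give
$|\Omega_j|\le\ell_j^2/4\pi\le\ell_jR/2$, so every term of the sum is
non-negative. If a term vanishes, then $\partial\Omega_j$ is a circle of length
$L$, and this circle is all of $\Sg$. Thus $\delta>0$ unless $\Sg$ is a circle.

We add up \eqref{eq:inner} and \eqref{eq:outer}. The remaining part of the plane
contributes at most $(N+1)k^2\varepsilon$. Since
$\sum_{j\ge1}\ell_j=2L-\ell_0$ and $\beta_-+\beta_+=\alpha$, we obtain
\[
\begin{aligned}
  \limsup_{\varepsilon\to0}\|u_\varepsilon\|_k^2
  &\le(2L-\ell_0)\beta_-+L\beta_+-(L-\ell_0)m-c\delta\\
  &=\alpha L-(L-\ell_0)(m-\beta_-)-c\delta\ \le\ \alpha L-c\delta.
\end{aligned}
\]
The last step uses $\ell_0\le L$ and \eqref{eq:exchange}. On the other hand,
$\int_\Sg\sigma u_\varepsilon^2\dd s=\alpha L$ by \eqref{eq:test}. If $\Sg$ is
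not a circle, then \eqref{eq:minmax} with a small $\varepsilon$ shows that
$\lambda_1(\Sg,\sigma)<-k^2$.

It remains to consider $\Sg=\cC$. Then
$\|u_\circ\|_k^2=\alpha L=\int_\cC\sigma u_\circ^2\dd s$, and hence
$\lambda_1(\cC,\sigma)\le-k^2$. In the case of equality $u_\circ$ is a ground
state for both strengths. Subtracting the two weak equations, we get
$\int_\cC(\sigma-\alpha)v\dd s=0$ for all $v\in H^1(\R^2)$, so that
$\sigma=\alpha$. \qed

\subsection{Proof of Theorem~\ref{thm3}}
After scaling and translating we may assume that $L=2\pi$ and
$\int_\Sg x\dd x=0$. The inclusion $X\colon\Sg\to\R^d$ has components in
$H^1(\Sg)$, and $|X'|=1$. Therefore
\begin{equation}\label{eq:expansion}
  X=\sum_{j\ge1}X_j\varphi_j,\qquad X_j\in\R^d,\qquad
  \sum_{j\ge1}\mu_j|X_j|^2=2\pi.
\end{equation}

\smallskip\noindent
\emph{Step 1: there is an index $j$ with $\mu_j>1$ and $X_j\ne0$.}
Suppose that there is none. By Proposition~\ref{prop:heat}, the expansion then
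has at most two nonzero terms, both with eigenvalue one. So $\Sg$ lies in a plane
through the origin, and $X''=-X$ on each edge. Differentiating $|X'|^2=1$ gives
$X\cdot X'=0$, and differentiating once more gives $|X|^2=|X'|^2=1$. Thus $\Sg$
is a closed subset of a unit circle and has length $2\pi$. It is therefore the
whole circle, contrary to the assumption.

\smallskip\noindent
\emph{Step 2: a kernel on $\Sg\times\Sg$.}
Fix $a>0$ and take $\eta$ from Proposition~\ref{prop:HW} with $\kappa=2a$. We put
\[
  w(x,y):=\int p_t(x,y)\dd\eta(t),\qquad
  w_\circ(\theta):=\int q_t(\theta)\dd\eta(t),\qquad
  \chi(\mu):=2\int(1-e^{-\mu t})\dd\eta(t).
\]
The squared chord of $\cC$ is $2-2\cos\theta$. Proposition~\ref{prop:HW} shows
that
\[
  e^{-a(2-2\cos\theta)}=Zw_\circ(\theta),\qquad Z:=2\pi e^{-2a}I_0(2a).
\]
In particular, the right-hand side of \eqref{eq:gauss} equals $2\pi Z$. The
Fourier series of $q_t$ also gives
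\[
  \int_{-\pi}^\pi(2-2\cos\theta)w_\circ(\theta)\dd\theta=\chi(1).
\]

Integrating \eqref{eq:conc} with respect to $\eta$, we see that
$w(x,\cdot)\prec w_\circ$ for every $x\in\Sg$; in particular, $w$ is essentially
bounded. We apply \eqref{eq:HLP} with $\Phi(v)=v\log(Zv)$ and integrate over $x$.
This yields
\begin{equation}\label{eq:entropy}
  \iint_{\Sg\times\Sg}w\log(Zw)\dd x\dd y
  \le2\pi\int_{-\pi}^\pi w_\circ\log(Zw_\circ)\dd\theta=-2\pi a\chi(1).
\end{equation}
Next, we have
\[
  \iint_{\Sg\times\Sg}p_t(x,y)|x-y|^2\dd x\dd y
  =2\int_\Sg X\cdot(X-e^{t\Delta_\Sg}X)\dd s,
\]
and hence
\begin{equation}\label{eq:moment}
  \iint_{\Sg\times\Sg}w(x,y)|x-y|^2\dd x\dd y=\sum_{j\ge1}\chi(\mu_j)|X_j|^2.
\end{equation}

\smallskip\noindent
\emph{Step 3: Gaussians.}
By convexity of the exponential function, $e^z\ge v(1+z-\log v)$ for all
$z\in\R$ and $v\ge0$, where $0\log0=0$. We use this with $z=-a|x-y|^2$ and
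$v=Zw(x,y)$, and we integrate over $\Sg\times\Sg$. In view of
\eqref{eq:entropy}, \eqref{eq:moment} and \eqref{eq:expansion},
\[
\begin{aligned}
  \iint_{\Sg\times\Sg}e^{-a|x-y|^2}\dd x\dd y
  &\ge Z\Big(2\pi-a\sum_{j\ge1}\chi(\mu_j)|X_j|^2+2\pi a\chi(1)\Big)\\
  &=2\pi Z+aZ\sum_{j\ge1}\big(\mu_j\chi(1)-\chi(\mu_j)\big)|X_j|^2.
\end{aligned}
\]
The function $\chi$ is strictly concave and $\chi(0)=0$, so
$\chi(\mu)<\mu\chi(1)$ for $\mu>1$. Since $\mu_j\ge1$, all terms of the last sum
are non-negative, and by Step~1 one of them is positive. This proves
\eqref{eq:gauss}.

\smallskip\noindent
\emph{Step 4: powers.}
With positive constants $c_p$ we have
\[
  r^p=c_p\int_0^\infty\big(1-e^{-ar^2}\big)\frac{\mathrm da}{a^{1+p/2}}
  \quad(0<p<2),\qquad
  r^p=c_p\int_0^\infty e^{-ar^2}\frac{\mathrm da}{a^{1+p/2}}\quad(p<0).
\]
The integral over $\cC\times\cC$ is finite for $p>-1$. The claims for $p\ne2$
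therefore follow from \eqref{eq:gauss} and Tonelli's theorem. For $p=2$, Step~1
and \eqref{eq:expansion} give
\[
  \iint_{\Sg\times\Sg}|x-y|^2\dd x\dd y=4\pi\sum_{j\ge1}|X_j|^2<8\pi^2,
\]
and $8\pi^2$ is the value for the circle. \qed

\appendix

\section{Comparison of the resolvents}\label{app}

We keep the assumptions and the notation of Section~\ref{sec:heat}. A function on
$\cC$ is called \emph{symmetric decreasing} if it is even and non-increasing in
$|\theta|$. The proof below follows the usual symmetrization scheme
\cite{Ba80}. It is the only point in the proof of Theorem~\ref{thm3} at which the
absence of bridges is used.

\begin{lem}\label{lem:resolvent}
Let $\varepsilon>0$, let $f\in L^2(\Sg)$ be real, and let $F\in L^2(\cC)$ be
symmetric decreasing with $f\prec F$. Put $u:=(1-\varepsilon\Delta_\Sg)^{-1}f$
and $U:=(1-\varepsilon\Delta_\cC)^{-1}F$. Then $U$ is symmetric decreasing and
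$u\prec U$.
\end{lem}

\begin{proof}
The function $U$ is the convolution of $F$ with a positive multiple of
$\cosh((\pi-|\theta|)/\sqrt\varepsilon)$. A convolution of two symmetric
decreasing functions on the circle is again symmetric decreasing. Thus
$M_U(s)=\int_{-s/2}^{s/2}U\dd\theta$, and integrating $U-\varepsilon U''=F$ over
$(-s/2,s/2)$ we get
\begin{equation}\label{eq:A1}
  -4\varepsilon M_U''=M_F-M_U\ge0.
\end{equation}

We now derive the corresponding inequality for $u$. Let
$\tau\in(\min u,\max u)$ differ from the values of $u$ at the vertices. Removing
the set $\{u=\tau\}$ disconnects $\Sg$. As there are no bridges, this set has at
least two points.

The function $u^*$ is continuous, because $u$ is continuous and $\Sg$ is
connected. Let $0\le s<s+h\le2\pi$, put $\tau_2:=u^*(s)$ and
$\tau_1:=u^*(s+h)$, and suppose that $\tau_1<\tau_2$. The set
$S:=\{\tau_1<u<\tau_2\}$ has length at most $h$. The co-area formula and the
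Cauchy--Schwarz inequality give
\begin{equation}\label{eq:A2}
  4(\tau_2-\tau_1)^2\le\Big(\int_S|u'|\Big)^2\le h\int_S|u'|^2.
\end{equation}
We test the equation for $u$ with $\min\{(u-\tau_1)_+,\tau_2-\tau_1\}$. Writing
$\rho(\tau):=|\{u>\tau\}|$, we obtain
\begin{equation}\label{eq:A3}
  \varepsilon\int_S|u'|^2
  =\int_{\tau_1}^{\tau_2}\Big(\int_{\{u>\tau\}}(f-u)\Big)\dd\tau
  \le\int_{\tau_1}^{\tau_2}(M_F-M_u)(\rho(\tau))\dd\tau.
\end{equation}
Here $\rho(\tau)\in[s,s+h]$. Combining \eqref{eq:A2} and \eqref{eq:A3}, we find
\[
  4\varepsilon\big(u^*(s)-u^*(s+h)\big)\le h\max_{[s,s+h]}(M_F-M_u)_+,
\]
and this is trivially true also when $\tau_1=\tau_2$. Hence $M_u'=u^*$ is
Lipschitz, and
\begin{equation}\label{eq:A4}
  -4\varepsilon M_u''\le(M_F-M_u)_+\qquad\text{almost everywhere.}
\end{equation}

Both resolvents preserve integrals, so $M_u-M_U$ vanishes at $0$ and at $2\pi$.
Suppose that it is positive somewhere, and take a maximal open interval on which
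it is positive. On this interval \eqref{eq:A4} and \eqref{eq:A1} give
\[
  -4\varepsilon M_u''\le(M_F-M_U)_+=-4\varepsilon M_U''.
\]
So $M_u-M_U$ is convex there and vanishes at both ends, which contradicts its
positivity. Therefore $M_u\le M_U$.
\end{proof}

\end{document}
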